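# The boundary energy of a condensate of fermion pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Lemm and Simon derived Gross–Pitaevskii (GP) theory from low-density BCS theory on a bounded Lipschitz domain with Dirichlet conditions. Their relative error is $O(h^\nu)$, with a domain-dependent exponent $\nu<1$. Under the same hypotheses we show that the error is exactly of order $h$, and we compute its coefficient. It is a strictly positive boundary integral involving a pair–wall scattering length. We obtain the corresponding third term of the critical chemical potential. We also prove the leading-order result on every bounded open set.

## 1. Setting and results

### The model

We use the model of [FLS]. Let $d\in\{1,2,3\}$ and let $\Omega\subset\mathbb R^d$ be nonempty, open and bounded. Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ denotes an $L^2$ norm. We assume the following.

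* $V\in L^1_{\rm loc}(\mathbb R^d)$ is real and even, and $|V|$ is infinitesimally form-bounded with respect to $-\Delta$. The bottom of the spectrum of $-\Delta+V$ is an isolated eigenvalue $-E_b<0$. (The spectral gap is also used in [FLS].) The positive, even, normalized ground state is $\alpha_*$.
* $W\in L^p(\Omega)$ is real, with $p=2$ if $d=1$, some $p>2$ if $d=2$, and $p=3$ if $d=3$.

A *state* is an operator
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix}\ \text{ on }L^2(\Omega)\oplus L^2(\Omega),\qquad 0\le\Gamma\le1,\qquad \operatorname{Tr}(1-\Delta_\Omega)\gamma<\infty,$$
where $\Delta_\Omega$ is the Dirichlet Laplacian. Then $\bar\alpha=\alpha^*$ and $\alpha\alpha^*\le\gamma$, so the kernel of $\alpha$ is symmetric and lies in $H^1_0(\Omega^2)$. With $\mathfrak h=-h^2\Delta_\Omega+h^2W-\mu$, put
$$\mathcal E^{BCS}_\mu(\Gamma)=\operatorname{Tr}\mathfrak h\gamma+\iint V\Big(\frac{x-y}h\Big)|\alpha(x,y)|^2\,dx\,dy,$$
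$$E_\mu^{BCS}=\inf_\Gamma\mathcal E_\mu^{BCS}(\Gamma),\qquad \mu_c(h)=\inf\{\mu<0:E^{BCS}_\mu<0\}.$$
We write $\mu=-E_b+Dh^2$. Unless stated otherwise, $D$ is fixed and $h\downarrow0$.

The GP functional is
$$\mathcal E_D^{GP}(\psi)=\int\Big(\tfrac14|\nabla\psi|^2+(W-D)|\psi|^2+g|\psi|^4\Big),\qquad g=\|\nabla(\alpha_* *\alpha_*)\|^2+E_b\|\alpha_* *\alpha_*\|^2.$$
Here $g$ is the constant $g_{BCS}$ of [FLS], written in position space. Let $E_D^{GP}$ be the minimum over $H_0^1(\Omega)$, and let $D_c$ be the lowest eigenvalue of $-\frac14\Delta_\Omega+W$.

For connected $\Omega$ the following facts are standard. The eigenvalue $D_c$ is simple, with a positive normalized eigenfunction $\psi_c$. The GP minimizer $\psi_D\ge0$ is unique up to a phase, and it is nonzero exactly when $D>D_c$.

### Previous results

GP theory was derived from BCS theory without boundaries by Hainzl–Seiringer [HS], Bräunlich–Hainzl–Seiringer [BHS] and, in a trapping potential, Calignano–Correggi [CC]. For Dirichlet domains, the best results I know are those of Frank, Lemm and Simon [FLS]. For a bounded Lipschitz domain they prove
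$$E^{BCS}_\mu=h^{4-d}\big(E_D^{GP}+O(h^\nu)\big),\qquad \mu_c(h)=-E_b+D_ch^2+O(h^{2+\nu}).$$
Here $\nu=\min\{d/2,c_\Omega-\epsilon\}<1$, where $\epsilon>0$ is arbitrarily small and $c_\Omega\in(0,1]$ is a Hardy constant of $\Omega$. For convex $\Omega$ they also describe approximate minimizers by an order parameter in $H_0^1(\Omega)$.

In the physics literature, Lee and Pine [LP] relate the energy of a single bound state in a box to a reflection scattering length, by non-rigorous arguments. See also [ZT]. With Neumann conditions the behaviour is different: pairs bind to the boundary [RS].

### New results

Let
$$k[f]=\int_{\mathbb R^d}\big(|\nabla f|^2+(V+E_b)|f|^2\big)\ge0.$$
For a unit vector $n$, let $\mathcal W_n=\{(t,s)\in\mathbb R\times\mathbb R^d:t>|n\cdot s|/2\}$. These are the configurations of a pair in a half-space, where $t$ is the height of its centre and $s$ is its relative coordinate.

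Let $\mathcal K_n$ be the set of functions $w$ that belong to $H^1((-T,T)\times\mathbb R^d)$ for all $T$ and equal $t_+\alpha_*(s)$ a.e. outside $\mathcal W_n$. Define
$$a(n)=\inf_{w\in\mathcal K_n}J(w),\qquad J(w)=\int_{\mathbb R}\big(\|\partial_tw(t,\cdot)\|^2+4k[w(t,\cdot)]\big)\,dt.$$
Lemma 6 shows that $a$ is finite and continuous, and that
$$a(n)\ge\tfrac12\int|n\cdot s|\,\alpha_*(s)^2\,ds>0. \tag{1}$$
It depends only on $V$, and it is constant if $V$ is radial. Formally, the minimizer gives the zero-energy scattering solution $t\alpha_*-w\sim(t-a(n))\alpha_*$ as $t\to\infty$. We do not use this interpretation.

On a Lipschitz domain, let $\sigma$ be surface measure (counting measure if $d=1$) and let $n(p)$ be the inward normal. If $\psi\in H_0^1(\Omega)$ and $\Delta\psi\in L^2(\Omega)$, then $\partial_n\psi\in L^2(\sigma)$ by Lemma 7, and we set
$$\mathcal B(\psi)=\frac14\int_{\partial\Omega}a(n)\,|\partial_n\psi|^2\,d\sigma.$$

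**Theorem 1.** *Let $\Omega$ be a bounded connected Lipschitz domain.*

*(a) If $D>D_c$, then $\mathcal B(\psi_D)>0$ and*
$$E_\mu^{BCS}=h^{4-d}\big(E_D^{GP}+h\,\mathcal B(\psi_D)+o(h)\big).$$
*If $D\le D_c$, then $E_\mu^{BCS}=0$ for small $h$.*

*(b) We have $\mathcal B(\psi_c)>0$ and*
$$\mu_c(h)=-E_b+D_ch^2+\mathcal B(\psi_c)h^3+o(h^3).$$

*(c) Let $D>D_c$ and $\mathcal E_\mu^{BCS}(\Gamma_h)\le E_\mu^{BCS}+O(h^{5-d})$. Then, up to a constant phase, the pairing kernel of $\Gamma_h$ is*
$$\alpha(x,y)=h^{1-d}\,\Psi\Big(\frac{x+y}2\Big)\alpha_*\Big(\frac{x-y}h\Big)+\rho(x,y), \tag{2}$$
*with $\|\Psi-\psi_D\|_{H^1(\mathbb R^d)}=O(h^{1/2})$ and $\|\rho\|^2+h^2\|\nabla\rho\|^2=O(h^{5-d})$.*

Thus the optimal exponent in both main theorems of [FLS] is $\nu=1$, for every such domain and for $d=1,2,3$. We do not quantify the $o(\cdot)$ remainders.

**Theorem 2.** *Let $\Omega$ be any nonempty bounded open set.*

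*(a) We have $h^{d-4}E_\mu^{BCS}\to E_D^{GP}$ and $h^{-2}(\mu_c(h)+E_b)\to D_c$.*

*(b) If $\mathcal E_\mu^{BCS}(\Gamma_h)\le Mh^{4-d}$ with $M$ fixed, then (2) holds with some $\Psi\in H_0^1(\Omega)$ satisfying*
$$\mathcal E_D^{GP}(\Psi)\le h^{d-4}\mathcal E_\mu^{BCS}(\Gamma_h)+O(h),\qquad \|\rho\|^2+h^2\|\nabla\rho\|^2=O(h^{4-d}).$$

Theorem 2 covers slit domains, where the exterior approximation used in [FLS] fails. It also removes their convexity assumption on approximate minimizers.

Sections 2–4 prove Theorem 2 and show that the bulk contributes nothing at relative order $h$. Sections 5–8 compute the boundary layer by blowing up at almost every boundary point, in the spirit of Fonseca–Müller [FM].

## 2. Reduction to the pair wave function

Write $Pf=\int\alpha_*(s)f(s)\,ds$. The gap and the form bound give
$$k[f]=k[f-(Pf)\alpha_*]\asymp\|f-(Pf)\alpha_*\|_{H^1}^2. \tag{3}$$

We also have $e^{c|s|}\alpha_*\in H^1$ for small $c>0$, by Agmon's argument. Indeed, for $f=e^{c\min(|s|,N)}\alpha_*$ the eigenvalue equation gives $k[f]\le c^2\|f\|^2$. Moreover $|Pf|\le e^{cR}+\frac14\|f\|$ for a fixed large $R$. By (3), $\|f\|_{H^1}$ is bounded uniformly in $N$.

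Splitting $W$ into a bounded part and a part small in $L^p$ gives, for every $\epsilon>0$,
$$\|Wf\|\le\epsilon\|\nabla f\|+C_\epsilon\|f\|. \tag{4}$$
The same holds for translates of $W$. In particular, as two-sided form bounds,
$$\mathfrak h=(1+o(h))(-h^2\Delta_\Omega+E_b). \tag{5}$$

For $u=u(X,s)$, let $\alpha[u]$ be the operator with kernel $h^{1-d}u\big(\frac{x+y}2,\frac{x-y}h\big)$. Its Hilbert–Schmidt norm is $h^{1-d/2}\|u\|$. Symmetric kernels in $H_0^1(\Omega^2)$ correspond to
$$\mathcal A_h=\{u\in H_0^1(\mathcal D_h):u\text{ even in }s\},\qquad \mathcal D_h=\{(X,s):X\pm hs/2\in\Omega\}.$$
These functions vanish for $X$ outside a fixed ball, so Poincaré's inequality and Rellich's theorem apply in $X$. Define
$$e_h[u](X)=\tfrac14\|\nabla_Xu(X,\cdot)\|^2+h^{-2}k[u(X,\cdot)],\qquad \mathcal N_h(u)=\int_{\mathbb R^d} e_h[u]\,dX,$$
$$\mathcal Q_h(u)=\mathcal N_h(u)+\iint W(X+hs/2)|u|^2,\qquad \mathcal T_h(u)=h^{d-4}\operatorname{Tr}\mathfrak h\,(\alpha[u]\alpha[u]^*)^2,$$
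$$\mathcal F_h(u)=\mathcal Q_h(u)-D\|u\|^2+\mathcal T_h(u),\qquad \lambda_h=\inf\{\mathcal Q_h(u):u\in\mathcal A_h,\ \|u\|=1\}.$$

**Lemma 3.** *Suppose $\mathfrak h\ge0$. Every state with $\alpha=\alpha[u]$ satisfies $\mathcal E_\mu^{BCS}(\Gamma)\ge h^{4-d}\mathcal F_h(u)$. Conversely, if $u\in\mathcal A_h$ and $\|\alpha[u]\|_{\rm op}\le\frac12$, there is a state with*
$$\mathcal E_\mu^{BCS}(\Gamma)\le h^{4-d}\big(\mathcal F_h(u)+12\|\alpha[u]\|_{\rm op}^2\,\mathcal T_h(u)\big).$$

*Proof.* Symmetry of the kernel and a change of variables give
$$\operatorname{Tr}\mathfrak h\alpha\alpha^*+\iint V\Big(\frac{x-y}h\Big)|\alpha|^2=h^{4-d}\big(\mathcal Q_h(u)-D\|u\|^2\big).$$
As in [FLS], the inequality $1-\bar\gamma\le(1+\bar\gamma)^{-1}$ and a Schur complement give
$$\gamma\ge\alpha(1+\bar\gamma)\alpha^*\ge\alpha\alpha^*+(\alpha\alpha^*)^2.$$
This proves the lower bound.

For the converse take $\gamma=\frac12(1-\sqrt{1-4\alpha\alpha^*})$. Then $\gamma-\gamma^2=\alpha\alpha^*$ and $\gamma\alpha=\alpha\bar\gamma$, so $\Gamma$ is an orthogonal projection. Finally, $\frac12(1-\sqrt{1-4\tau})\le\tau+\tau^2+12\tau^3$ on $[0,\frac14]$. ∎

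From now on we write $\Psi=Pu$ and $\xi=u-\Psi\alpha_*$. By orthogonality and (3),
$$\mathcal N_h(u)=\tfrac14\|\nabla\Psi\|^2+\mathcal N_h(\xi),\qquad \|\xi\|+\|\nabla_s\xi\|+h\|\nabla_X\xi\|\le Ch\,\mathcal N_h(\xi)^{1/2}. \tag{6}$$
We call a family $u_h\in\mathcal A_h$ *bounded* if $\|u_h\|^2+\mathcal N_h(u_h)=O(1)$. We write $u_h\Rightarrow\psi$ if $\Psi_h\to\psi$ in $H^1(\mathbb R^d)$ and $\mathcal N_h(\xi_h)\to0$.

## 3. The bulk expansion

The next lemma refines the semiclassical expansions of [BHS, FLS].

**Lemma 4.** *If $u_h$ is bounded, then $\|u_h\|^2=\|\Psi_h\|^2+O(h^2)$ and*
$$\iint W(X+hs/2)|u_h|^2=\int W|\Psi_h|^2+O(h),$$
$$\mathcal T_h(u_h)=g\|\Psi_h\|_4^4+O(h),\qquad \|\alpha[u_h]\|_{\rm op}^2=O(h).$$
*If $u_h\Rightarrow\psi$, the three errors $O(h)$ are $o(h)$.*

*Proof.* Let $\kappa$ denote any quantity that is $O(1)$ in the first case and $o(1)$ in the second. We omit the subscript $h$. The claim about $\|u\|^2$ follows from (6).

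*Step 1: parity.* Consider the two functions
$$\Phi(z;\Psi)=\int W(x)|\Psi(x+z)|^2dx,$$
$$\Phi(z;\Psi)=\int\Psi(x+z_1)\overline{\Psi(x+z_2)}\Psi(x+z_3)\overline{\Psi(x+z_4)}\,dx.$$
By (4) and $H^1\subset L^6$, both are $C^1$ in $z$. Their gradients are jointly continuous in $z$ and $\Psi\in H^1$, and bounded uniformly in $z$ on bounded subsets of $H^1$.

Let $z(s)$ be linear in $s$, and let $b$ satisfy $\int(1+|s|)|b(s)|\,ds<\infty$. Taylor's formula and dominated convergence give
$$\begin{aligned}\int b(s)\,\Phi(hz(s);\Psi)\,ds&=\Phi(0;\Psi)\int b+h\kappa&&\text{if $b$ is even},\\ \int b(s)\,(\nabla_z\Phi)(hz(s);\Psi)\,ds&=\kappa&&\text{if $b$ is odd}.\end{aligned} \tag{7}$$

By (4) and (6), replacing $u$ by $\Psi\alpha_*$ in the $W$ term costs at most $C\|\xi\|=h\kappa$. Now (7) with $b=\alpha_*^2$ proves the claim about $W$.

*Step 2: Schatten bounds.* Changing variables in the kernels gives
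$$\operatorname{Tr}\alpha[u_1]\alpha[u_2]^*\alpha[u_3]\alpha[u_4]^*=h^{4-d}\int u_1\bar u_2u_3\bar u_4\,dx\,ds_1\,ds_2\,ds_3. \tag{8}$$
Here $u_i$ is evaluated at $(x+hz_i,s_i)$, with $s_4=s_1-s_2+s_3$ and
$$z_1=-\tfrac{s_1}2,\qquad z_2=-s_1+\tfrac{s_2}2,\qquad z_3=-s_1+s_2-\tfrac{s_3}2,\qquad z_4=-\tfrac{s_4}2.$$
The analogous formula with six factors, together with Hölder's inequality in $x$, gives
$$\|\alpha[\Psi f]\|_{\mathfrak S_6}^6\le h^{6-d}\|\Psi\|_6^6\,\|f\|_1^4\,\|f\|^2\qquad\text{for } f=f(s). \tag{9}$$
Schur's test gives $\|\alpha[\Psi f]\|_{\rm op}\le h\|\Psi\|_\infty\|f\|_1$.

Put $A=\alpha[\Psi\alpha_*]$. By (9), $\|A\|_{\rm op}^2=O(h)$. In the convergent case, split $\Psi$ into a fixed bounded function and a function small in $L^6$. The two bounds then give $\|A\|_{\rm op}^2=o(h)$.

Let $\Pi_0=\sqrt{E_b}$ and $\Pi_j=h\partial_j$ for $1\le j\le d$. For $j\ge1$ we have $\Pi_j\alpha[u]=\alpha[\partial_{s_j}u+\frac h2\partial_{X_j}u]$. By (6) and (9), for $0\le j\le d$,
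$$\|\Pi_j\alpha[\xi]\|_{\mathfrak S_2}=h^{2-d/2}\kappa,\qquad \|\Pi_jA\|_{\mathfrak S_6}\le C(h^{1-d/6}+h^{2-d/2})\le Ch^{1-d/6}. \tag{10}$$
The last inequality uses $d\le3$. In particular, $\|\alpha[u]\|_{\rm op}^2=h\kappa$.

*Step 3: the quartic term.* By (5), with $\alpha=\alpha[u]$,
$$\mathcal T_h(u)=(1+o(h))\,h^{d-4}\sum_{j=0}^d\operatorname{Tr}(\Pi_j\alpha)\alpha^*\alpha(\Pi_j\alpha)^*.$$
Replace $\alpha$ by $A$ one factor at a time. By (10) and Hölder's inequality with exponents $2,6,6,6$, the error is $h^{d-4}h^{2-d/2}h^{3-d/2}\kappa=h\kappa$.

Next expand $\Pi_jA$ for $j\ge1$. There are three kinds of terms.

* The terms with two factors $\partial_j\Psi$ are at most $Ch^{d-2}\|\alpha[\partial_j\Psi\,\alpha_*]\|_{\mathfrak S_2}^2\|A\|_{\rm op}^2=h\kappa$.
* The terms with one such factor carry a prefactor $h$ and an odd weight in (8). By (7) they are $h\kappa$.
* The remaining terms, including $j=0$, have even weights whose integrals sum to $g$. By (7) they give $g\|\Psi\|_4^4+h\kappa$.

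All weights have a finite first moment, by the exponential decay of $\alpha_*$ in $H^1$. ∎

## 4. Arbitrary open sets

**Lemma 5.** *Let $\Omega$ be bounded and open, and let $u_h\in\mathcal A_h$.*

*(a) If $\mathcal F_h(u_h)\le M$, or if $\|u_h\|=1$ and $\mathcal Q_h(u_h)\le M$, then $u_h$ is bounded.*

*(b) We have $\inf_{\mathcal A_h}\mathcal F_h\to E_D^{GP}$. If $\mathcal F_h(u_h)\to E_D^{GP}$, then a subsequence satisfies $u_h\Rightarrow\psi$ for a GP minimizer $\psi$.*

*(c) We have $\lambda_h\to D_c$. If $\|u_h\|=1$ and $\mathcal Q_h(u_h)\to D_c$, then a subsequence satisfies $u_h\Rightarrow\psi$ for a normalized ground state $\psi$ of $-\frac14\Delta_\Omega+W$.*

*Proof.* (a) By (4), $\mathcal Q_h(u)\ge\frac12\mathcal N_h(u)-C\|u\|^2$. Since $\mathcal T_h\ge0$, it remains to exclude $\|u_h\|\to\infty$ along a sequence in the first case. If that happened, $\tilde u_h=u_h/\|u_h\|$ would be bounded, with $\mathcal T_h(\tilde u_h)\to0$. Lemma 4 would give $\|P\tilde u_h\|_4\to0$ and $\|P\tilde u_h\|\to1$. This is impossible for functions supported in a fixed ball.

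(b) For bounded families, Lemma 4 and (6) give
$$\mathcal F_h(u_h)=\mathcal E_D^{GP}(\Psi_h)+\mathcal N_h(\xi_h)+O(h), \tag{11}$$
where the GP integral is taken over $\mathbb R^d$.

For the rest of the paper, fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $\psi\in C_c^\infty(\Omega)$ and small $h$, the function
$$u_h=\psi(X)\,\chi(h^{1/2}|s|)\,\alpha_*(s) \tag{12}$$
belongs to $\mathcal A_h$, and $u_h\Rightarrow\psi$. Hence $\limsup_{h\to0}\inf\mathcal F_h\le E_D^{GP}$.

For the lower bound, we project with the position of one particle held fixed, instead of the centre of mass:
$$\Psi^\sharp(x)=\int\alpha_*(s)\,u(x-hs/2,s)\,ds.$$
By Cauchy–Schwarz,
$$\|\Psi^\sharp\|\le\|u\|,\qquad \|\nabla\Psi^\sharp\|\le\|\nabla_Xu\|,\qquad \|\Psi^\sharp-\Psi\|\le Ch\|\nabla_Xu\|. \tag{13}$$
If $u\in C_c^\infty(\mathcal D_h)$, then $\Psi^\sharp$ has compact support in $\Omega$. By density, $\Psi^\sharp\in H_0^1(\Omega)$ for all $u\in\mathcal A_h$.

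So for a bounded family, every weak $H^1$ limit $\psi$ of $\Psi_h$ lies in $H_0^1(\Omega)$. The terms of $\mathcal E_D^{GP}(\Psi_h)$ without a gradient converge, by Rellich's theorem and (4). Now (a), (11) and lower semicontinuity give the lower bound. If $\mathcal F_h(u_h)\to E_D^{GP}$, they also force $\psi$ to be a minimizer, $\|\nabla\Psi_h\|\to\|\nabla\psi\|$, and $\mathcal N_h(\xi_h)\to0$.

(c) The same argument applies without the quartic term. ∎

**Proof of Theorem 2.** The convergence of the energy follows from Lemmas 3–5, using (12) for the upper bound.

Since $\lambda_h$ is bounded, for small $h$ we have $\mathfrak h\ge0$ for all $D\le\lambda_h+1$. If $D\le\lambda_h$, Lemma 3 gives $E_\mu^{BCS}=0$. If $\lambda_h<D\le\lambda_h+1$, choose $u$ with $\mathcal Q_h(u)<D\|u\|^2$. Lemma 3, applied to a small multiple of $u$, gives a state of negative energy. Thus
$$\mu_c(h)=-E_b+h^2\lambda_h\qquad\text{for small }h, \tag{14}$$
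and (a) follows.

For (b), the family $u_h$ is bounded by Lemmas 3 and 5(a). Use $\Psi^\sharp$ as the order parameter in (2). Then $\rho=\alpha[(\Psi-\Psi^\sharp)\alpha_*+\xi]$ satisfies the stated bound by (6) and (13). Also $\frac14\|\nabla\Psi^\sharp\|^2\le\mathcal N_h(u)$. By (4) and $H^1\subset L^6$, replacing $\Psi$ by $\Psi^\sharp$ changes the other GP terms by at most $C\|\Psi-\Psi^\sharp\|=O(h)$. Lemmas 3 and 4 finish the proof. ∎

## 5. The half-space problem

Let $\langle s\rangle=(1+|s|^2)^{1/2}$. Define $\Theta(t,s)=\chi(\langle s\rangle/t)$ for $t>0$ and $\Theta=0$ for $t\le0$. This function is smooth, has bounded gradient, and vanishes unless $t>\langle s\rangle$. Hence
$$w_0=t_+(1-\Theta)\alpha_*$$
belongs to $\mathcal K_n$ for every $n$. Since $1-\Theta$ vanishes where $\langle s\rangle\le t/2$, exponential decay gives $J(w_0)<\infty$.

**Lemma 6.** *The function $a$ is finite, continuous and satisfies (1). Moreover,*
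$$a(n)=\inf\{J(w_0-f):f\in C_c^\infty(\mathcal W_n)\text{ real and even in }s\}. \tag{15}$$

*Proof.* Every $w\in\mathcal K_n$ satisfies $\partial_tw=\alpha_*$ on $\{0<t<|n\cdot s|/2\}$. This gives (1).

Let $w\in\mathcal K_n$ with $J(w)<\infty$, and put $f=w_0-w$. Then $f$ vanishes outside $\mathcal W_n$, and Hardy's inequality gives $\int_0^\infty t^{-2}\|f(t,\cdot)\|^2dt<\infty$. Therefore $J(f-\chi(t/T)f)\to0$ as $T\to\infty$.

The function $\chi(t/T)f$ is an $H^1$ limit of functions in $C_c^\infty(\mathcal W_n)$: translate it in $t$, truncate and mollify. Also $J\le C\|\cdot\|_{H^1}^2$. Taking real parts and even parts does not increase $J$. This proves (15).

A function in $C_c^\infty(\mathcal W_n)$ also lies in $C_c^\infty(\mathcal W_{n'})$ for $n'$ near $n$. So (15) shows that $a$ is upper semicontinuous.

For lower semicontinuity, let $n_i\to n$ and take almost minimizers $w_i\in\mathcal K_{n_i}$. By $\|w_i(t,\cdot)\|^2\le t_+J(w_i)$ and (3), they are bounded in every $H^1((-T,T)\times\mathbb R^d)$. Any weak limit lies in $\mathcal K_n$, and $J$ is weakly lower semicontinuous. ∎

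## 6. Blow-up at a Lipschitz boundary

From now on $\Omega$ is a bounded connected Lipschitz domain. Locally it is an epigraph $\{x_d>\varphi(x')\}$ with $\varphi$ Lipschitz. Let $\delta$ be the signed distance to $\partial\Omega$, positive inside. Let $\sigma_{p,h}$ be surface measure on $(\partial\Omega-p)/h$. When $d=1$, tangential integrals are point evaluations.

We have $\sigma(B_r(X))\le Cr^{d-1}$ for all $X$ and $r$. We also have $\sigma(B_r(p))\ge cr^{d-1}$ for $p\in\partial\Omega$ and $r\le1$.

For a.e. $p=(p',\varphi(p'))$, the function $\varphi$ is differentiable at $p'$, and $p'$ is a Lebesgue point of $\nabla\varphi$. At such a point, with $n=n(p)$,
$$h^{-1}\delta(p+hZ)\to n\cdot Z\ \text{ locally uniformly},\qquad \sigma_{p,h}\to\sigma_{n^\perp}\ \text{ vaguely}. \tag{16}$$
It follows that $(\nabla\delta)(p+hZ)\to n$ weakly in $L^2_{\rm loc}$. The convergence is strong, because $|\nabla\delta|\le1=|n|$.

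Define
$$\omega_{p,h}(Z)=\frac{e^{-\pi|Z|^2}}{\int e^{-\pi|Z-z|^2}\,d\sigma_{p,h}(z)}.$$
The denominator depends on $p$ and $Z$ only through $p+hZ$. Fubini's theorem therefore gives, for every $G\ge0$, the exact identity
$$\frac1h\int_{\mathbb R^d}G\,dX=\int_{\partial\Omega}\int_{\mathbb R^d}\omega_{p,h}(Z)\,G(p+hZ)\,dZ\,d\sigma(p). \tag{17}$$
By (16) and the upper bound on $\sigma(B_r)$, for a.e. $p$,
$$\omega_{p,h}(z+tn)\to e^{-\pi|z|^2}\quad\text{locally uniformly in }(z,t)\in n^\perp\times\mathbb R. \tag{18}$$
The limit has integral one over $n^\perp$. The lower bound on $\sigma(B_r)$ gives
$$\omega_{p,h}(Z)\le C_Re^{-\pi|Z|^2}\qquad\text{whenever }|\delta(p+hZ)|\le Rh. \tag{19}$$

Parts (a) and (b) of the next lemma are classical; compare [JK, S]. The translation argument is Nirenberg's method, as adapted to Lipschitz domains by Savaré [S].

**Lemma 7.** *Let $\psi\in H_0^1(\Omega)$ be real, with $f:=\Delta\psi\in L^2(\Omega)$. Put $\psi_{p,h}(Z)=h^{-1}\psi(p+hZ)$.*

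*(a) For all $r>0$, $\int_{\delta<r}(|\nabla\psi|^2+r^{-2}\psi^2)\le Cr$.*

*(b) There is a function $m=\partial_n\psi\in L^2(\sigma)$ such that*
$$\int_\Omega(\nabla\psi\cdot\nabla\zeta+f\zeta)=-\int_{\partial\Omega}m\zeta\,d\sigma\qquad\text{for all }\zeta\in H^1(\mathbb R^d).$$

*(c) The functions $\psi_{p,h}(Z)$ converge to $m(p)(n(p)\cdot Z)_+$ in $L^2(d\sigma(p)\,e^{-\pi|Z|^2}dZ)$, together with their $Z$-gradients.*

*Proof.* We use a smooth partition of unity. The interior piece is trivial. So we may assume that $\Omega=\{x_d>\varphi(x')\}$ with $\varphi$ globally Lipschitz, and that $\psi$ has bounded support. Then $\delta\asymp x_d-\varphi(x')$ in $\Omega$. Let $S_r=\{0<x_d-\varphi(x')<r\}$.

(a) The translate $\psi^r=\psi(\cdot-re_d)$ lies in $H_0^1(\Omega)$ and vanishes on $S_r$. Since $\|\nabla\psi^r\|=\|\nabla\psi\|$,
$$\int_{S_r}|\nabla\psi|^2\le\|\nabla(\psi-\psi^r)\|^2=2\int\nabla\psi\cdot\nabla(\psi-\psi^r)=-2\int f(\psi-\psi^r)\le2r\|f\|\|\nabla\psi\|.$$
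Poincaré's inequality on vertical segments gives the bound on $\psi^2$.

(b) For $\zeta\in C_c^\infty(\mathbb R^d)$, test the equation with $\zeta\min\{1,(x_d-\varphi)_+/r\}$. By (a), the term in which the cutoff is differentiated is at most $Cr^{-1/2}\|\zeta\|_{L^2(S_r)}$. Letting $r\to0$ bounds the left side in (b) by $C\|\zeta\|_{L^2(\sigma)}$. Riesz's theorem and the trace theorem give (b).

(c) For $G\ge0$, Fubini's theorem gives
$$\int_{\partial\Omega}\int_{B_R}G(p+hZ)\,dZ\,d\sigma(p)\le CR^{d-1}h^{-1}\int_{|\delta|<Rh}G. \tag{20}$$
Put $q_{p,h}=\psi_{p,h}-m(p)(n\cdot Z)_+$. By (a) and (20),
$$\int\|q_{p,h}\|_{H^1(B_R)}^2\,d\sigma(p)\le CR^{d+2}\qquad(R\ge1). \tag{21}$$
It therefore suffices to show that the left side of (21) tends to zero for each fixed $R$.

Every $q_{p,h}$ vanishes on the cone $\{Z_d<-\operatorname{Lip}(\varphi)|Z'|\}$. We claim that for every $\epsilon>0$, all functions $q$ vanishing on this cone satisfy
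$$\|q\|_{H^1(B_R)}\le\epsilon\|q\|_{H^1(B_{2R})}+C_\epsilon\|\Delta q\|_{H^{-1}(B_{2R})}. \tag{22}$$
Otherwise there are such $q_i$, bounded in $H^1(B_{2R})$, with $\|q_i\|_{H^1(B_R)}=1$ and $\Delta q_i\to0$ in $H^{-1}(B_{2R})$. Any weak limit is harmonic and vanishes on an open set, so it is zero. Thus $q_i\to0$ in $L^2(B_{2R})$. Testing $\Delta q_i$ against a cutoff times $q_i$ gives $q_i\to0$ in $H^1(B_R)$, a contradiction.

By (b), in the sense of distributions on $\mathbb R^d$,
$$\Delta q_{p,h}=hf(p+hZ)+\big(m(p+hZ)-m(p)\big)\sigma_{p,h}+m(p)\big(\sigma_{p,h}-\sigma_{n^\perp}\big).$$
We show that each term tends to zero in $L^2(d\sigma(p);H^{-1}(B_{2R}))$.

* By (20), the squared norm of the first term is $O(h)$.
* Put $\tilde m(x')=m(x',\varphi(x'))$. By the trace inequality on Lipschitz graphs, the squared $H^{-1}$ norm of the second term is at most $C\int_{|z'|<2R}|\tilde m(p'+hz')-\tilde m(p')|^2dz'$. Its integral over $p'$ tends to zero, by continuity of translations in $L^2$.
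* Put $\ell_h(z')=h^{-1}(\varphi(p'+hz')-\varphi(p'))-\nabla\varphi(p')\cdot z'$. Comparing the two graphs along vertical segments, and comparing their area elements, gives
$$\|\sigma_{p,h}-\sigma_{n^\perp}\|_{H^{-1}(B_{2R})}\le C\big(\|\ell_h\|_{L^\infty(|z'|<2R)}^{1/2}+\|\nabla\ell_h\|_{L^2(|z'|<2R)}\big).$$
This is uniformly bounded and tends to zero for a.e. $p$. Dominated convergence handles the third term.

Now apply (21) and (22), and let $h\to0$ and then $\epsilon\to0$. ∎

## 7. The boundary layer

In this section $\psi$ and $m$ are as in Lemma 7.

**Lemma 8 (lower bound).** *For any $u_h\in\mathcal A_h$ and $r>0$, the functions $v_h=u_h-\psi\alpha_*$ satisfy*
$$\liminf_{h\to0}\frac1h\int_{|\delta|<r}e_h[v_h]\,dX\ge\mathcal B(\psi).$$

*Proof.* Take a sequence realizing the lower limit. By Lemma 7(c), we may assume that $\psi_{p,h}\to m(p)(n\cdot Z)_+$ in $H^1_{\rm loc}$ for a.e. $p$. Put $v_{p,h}(Z,s)=h^{-1}v_h(p+hZ,s)$. By (17) and Fatou's lemma, it suffices to prove, for a.e. $p$, that
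$$\liminf\int_{|Z|<r/h}\omega_{p,h}\Big(\tfrac14\|\nabla_Zv_{p,h}(Z,\cdot)\|^2+k[v_{p,h}(Z,\cdot)]\Big)dZ\ge\tfrac14a(n)m(p)^2. \tag{23}$$
Fix $p$ at which this convergence, (16) and (18) hold. We may assume that $m(p)\ne0$ and that the left side of (23) is finite. Pass to a subsequence realizing it.

By (18) and (3), $\nabla_Zv_{p,h}$ is bounded in $L^2(B_R\times\mathbb R^d)$, and $v_{p,h}-(Pv_{p,h})\alpha_*$ is bounded in $L^2(B_R;H^1)$, for every $R$. By (16), $v_{p,h}=0$ on $B_1(-3n)\times\{|s|<1\}$ for small $h$. Hence $Pv_{p,h}$ is bounded in $L^2(B_1(-3n))$, and then in every $L^2(B_R)$ by Poincaré's inequality. A subsequence of $v_{p,h}$ therefore converges weakly to some $v$ in every $H^1(B_R\times\mathbb R^d)$.

On compact subsets of $\{n\cdot Z<|n\cdot s|/2\}$, one of the points $p+h(Z\pm s/2)$ lies outside $\Omega$ for small $h$. There $u_h(p+hZ,s)=0$. Thus $v=-m(p)(n\cdot Z)_+\alpha_*$ on this set.

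Consequently, for a.e. $z\in n^\perp$, the function $(t,s)\mapsto-v(z+tn,s)/m(p)$ belongs to $\mathcal K_n$. By (18) and weak lower semicontinuity, the left side of (23) is at least
$$\int_{n^\perp}e^{-\pi|z|^2}\,\tfrac14\,m(p)^2a(n)\,dz=\tfrac14m(p)^2a(n).\qquad∎$$

**Lemma 9 (upper bound).** *For every $\epsilon>0$ there are $u_h\in\mathcal A_h$ such that $v_h=u_h-\psi\alpha_*$ satisfies*
$$Pv_h\in H_0^1(\Omega),\qquad \|v_h\|^2=O(h^3),\qquad \limsup_{h\to0} h^{-1}\mathcal N_h(v_h)\le\mathcal B(\psi)+C\epsilon,$$
*where $C$ is independent of $\epsilon$.*

*Proof. Construction.* By Lemma 6 and compactness, there are a finite Borel partition $\{\Sigma_j\}$ of the unit sphere, real functions $f_j\in C_c^\infty(\mathbb R^{1+d})$ even in $s$, and numbers $\tau,T>0$ with the following property. For all $n\in\Sigma_j$,
$$J(w_0-f_j)\le a(n)+\epsilon,\qquad \operatorname{supp}f_j\subset\{|n\cdot s|/2+\tau\le t\le T,\ |s|\le T\}.$$
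By Egorov's theorem and inner regularity, choose disjoint compact sets $K_j\subset\{p:n(p)\in\Sigma_j\}$ such that

* the first limit in (16) is uniform for $p\in K_j$ and $|Z|\le5T$;
* $\int_{\partial\Omega\setminus\bigcup K_j}m^2\,d\sigma\le\epsilon$.

Put $\tilde f_j=f_j/t$ and $\theta_{j,h}(X)=\chi\big(\operatorname{dist}(X,K_j)/(4Th)\big)$. Define
$$u_h(X,s)=\psi(X)\Big[\Theta\big(\delta(X)/h,s\big)\alpha_*(s)+\sum_j\theta_{j,h}(X)\,\tilde f_j\big(\delta(X)/h,s\big)\Big].$$

*Admissibility.* Where the first term in the bracket is nonzero, $\delta(X)\ge h\langle s\rangle$, and so $\delta(X\pm hs/2)\ge h/2$. Where the $j$th summand is nonzero, $X=p+hZ$ with $p\in K_j$ and $|Z|\le4T$. Then, uniformly for small $h$,
$$h^{-1}\delta(X\pm hs/2)=h^{-1}\delta(X)\pm n(p)\cdot s/2+o(1)\ge\tau/2.$$
Thus $u_h$ is an $H^1$ function, even in $s$, with compact support in $\mathcal D_h$. So $u_h\in\mathcal A_h$.

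*Away from the boundary.* Write $v_h=-\psi F_h$, where $F_h$ is $\alpha_*$ minus the bracket. The function $PF_h$ is bounded and Lipschitz, so $Pv_h\in H_0^1(\Omega)$. Exponential decay gives
$$\|F_h(X,\cdot)\|_{H^1}+h\|\nabla_XF_h(X,\cdot)\|\le C_\epsilon e^{-c\,\delta_+(X)/h}. \tag{24}$$
Hence $e_h[v_h]\le C_\epsilon e^{-2c\delta_+/h}(|\nabla\psi|^2+h^{-2}\psi^2)$. Sum over the layers $ih\le\delta<(i+1)h$ and use Lemma 7(a). This gives $\|v_h\|^2=O(h^3)$ and, for integers $R\ge1$,
$$h^{-1}\int_{|\delta|\ge Rh}e_h[v_h]\le C_\epsilon\sum_{i\ge R}e^{-2ci}(i+1)^3. \tag{25}$$
The right side is independent of $h$ and tends to zero as $R\to\infty$.

*Near the boundary.* Set $f_p=f_j$ if $p\in K_j$, and $f_p=0$ if $p\notin\bigcup K_j$.

For a.e. $p\in K_j$, Lebesgue's density theorem gives $h^{-1}\operatorname{dist}(p+hZ,K_j)\to|n\cdot Z|$ locally uniformly. So for small $h$, $\theta_{j,h}(p+hZ)=1$ on any given compact subset of $\{|n\cdot Z|<2T\}$. On compact subsets of $\{|n\cdot Z|>T\}$ the factor $\tilde f_j$ eventually vanishes. If $p\notin K_j$, then $\theta_{j,h}(p+hZ)$ eventually vanishes on every compact set.

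Together with (16) and the convergence of $\nabla\delta$, this shows that
$$F_h(p+hZ,\cdot)\to F_p(n\cdot Z,\cdot)\ \text{ in }H^1,\qquad F_p=(1-\Theta)\alpha_*-f_p/t,$$
and that the $Z$-gradients converge in $L^2(ds)$. Both convergences hold in measure with respect to $d\sigma(p)\,e^{-\pi|Z|^2}dZ$.

Apply (17) to $G=1_{\{|\delta|<Rh\}}e_h[v_h]$. We have
$$e_h[v_h](p+hZ)=\tfrac14\|F_h\nabla\psi_{p,h}+\psi_{p,h}\nabla_ZF_h\|^2+\psi_{p,h}^2\,k[F_h].$$
So the integrand in (17) is $e^{-\pi|Z|^2}$ times a quadratic form in $(\psi_{p,h},\nabla\psi_{p,h})$. Its coefficients are uniformly bounded by (19) and (24). They converge in measure by (18) and the preceding paragraph. Its arguments converge in $L^2$ by Lemma 7(c). We may therefore pass to the limit. Since $t_+F_p=w_0-f_p$,
$$\lim_{h\to0}\frac1h\int_{|\delta|<Rh}e_h[v_h]\le\frac14\int m^2J(w_0-f_p)\,d\sigma\le\mathcal B(\psi)+\frac\epsilon4\big(\|m\|^2+J(w_0)\big).$$
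Combine this with (25) and let $R\to\infty$. ∎

If $\Omega$ is not convex, the centre of a pair can lie outside $\Omega$, so $Pu$ need not vanish on $\partial\Omega$. The next lemma shows that this effect is negligible.

**Lemma 10.** *For each $b\in L^2(\sigma)$, uniformly in $u\in\mathcal A_h$, the function $v=u-\psi\alpha_*$ satisfies*
$$\Big|\int_{\partial\Omega}b\,Pv\,d\sigma\Big|\le o(h^{1/2})\,\|\nabla_Xv\|.$$

*Proof.* We may assume that $b$ is supported in a compact part of one chart. By density we may take $u\in C_c^\infty(\mathcal D_h)$ and $\psi\in C_c^\infty(\Omega)$, since the constants below do not depend on these functions.

By the trace and Poincaré inequalities, the region $|s|>h^{-1/2}$ in the integral defining $Pv$ contributes at most $C\|b\|\,\|\alpha_*1_{\{|s|>h^{-1/2}\}}\|\,\|\nabla_Xv\|$. The middle factor is smaller than any power of $h$.

For $|s|\le h^{-1/2}$ and small $h$, all points below lie in the chart. For $p=(x',\varphi(x'))$, put
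$$\beta_h(x',s)=\frac1{2h}\big|\varphi(x'+hs'/2)+\varphi(x'-hs'/2)-2\varphi(x')\big|.$$
Then $\beta_h\le C|s|$, and $\beta_h\to0$ wherever $\varphi$ is differentiable.

The point $X=p-h\beta_he_d$ is not in $\Omega$. Nor can both points $X\pm hs/2$ be in $\Omega$, since averaging their epigraph inequalities would give $X_d>\varphi(x')-h\beta_h$. Hence $v(X,s)=0$, and
$$|v(p,s)|^2\le h\beta_h\int|\partial_dv(x',x_d,s)|^2\,dx_d.$$
By Cauchy–Schwarz, the remaining contribution is at most
$$Ch^{1/2}\Big(\iint_{|s|\le h^{-1/2}}|b|^2\beta_h\,\alpha_*^2\,ds\,dx'\Big)^{1/2}\|\nabla_Xv\|.$$
The integral tends to zero by dominated convergence. ∎

## 8. Proof of Theorem 1

We treat two cases together:
$$(\psi,U)=(\psi_c,\ W-D_c),\qquad\text{or}\qquad(\psi,U)=(\psi_D,\ W-D+2g\psi_D^2)\ \text{ with }D>D_c.$$
In both cases $\|Uf\|\le C\|f\|_{H^1}$, and $\Delta\psi=4U\psi\in L^2(\Omega)$. Since $\psi\ge0$ is nonzero and $\Omega$ is connected, $\psi$ is the simple ground state of $-\frac14\Delta_\Omega+U$, with eigenvalue $0$.

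**Positivity of $\mathcal B(\psi)$.** Suppose $m=0$. By Lemma 7(b), $\psi$ would be a nonnegative, compactly supported solution of $\Delta\psi=4U\psi$ on all of $\mathbb R^d$. Since $U\in L^2_{\rm loc}$ and $2>d/2$, Harnack's inequality would give $\psi=0$. So $m\ne0$, and (1) gives $\mathcal B(\psi)>0$.

**The quadratic problem.** Define
$$\mathcal L_h(u)=\mathcal N_h(u)+\int U|Pu|^2.$$
Put $v=u-\psi\alpha_*$ and $\eta=Pv$. Expanding and using Lemma 7(b) gives
$$\mathcal L_h(u)=\mathcal N_h(v)+\int U|\eta|^2-\frac12\operatorname{Re}\int_{\partial\Omega}m\eta\,d\sigma. \tag{26}$$
The trial functions of Lemma 9 satisfy $u_h\Rightarrow\psi$ and $\|\eta_h\|\,\|\eta_h\|_{H^1}=O(h^2)$, and their boundary term vanishes. So for these functions
$$\limsup h^{-1}\mathcal L_h(u_h)\le\mathcal B(\psi)+C\epsilon. \tag{27}$$

**Lemma 11.** *Let $u_h\in\mathcal A_h$ satisfy $\langle\psi,Pu_h\rangle=\|\psi\|^2$ and $\mathcal L_h(u_h)\le Ch$. Then*
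$$\mathcal N_h(v_h)=O(h),\qquad \liminf h^{-1}\mathcal L_h(u_h)\ge\mathcal B(\psi).$$

*Proof.* Suppose $\tau_h>0$ and $\mathcal N_h(v_h)\le C\tau_h^2$. Along a subsequence, $\eta_h/\tau_h$ converges weakly in $H^1$ and strongly in $L^2$ to some $\eta_0\perp\psi$. Also $\tau_h^{-2}\int U|\eta_h|^2\to\int U|\eta_0|^2$.

If $\delta(X)<-r$, then $v_h(X,s)=0$ for $|s|\le2r/h$. For such $X$,
$$|\eta_h(X)|\le\|\alpha_*1_{\{|s|>2r/h\}}\|\,\|v_h(X,\cdot)\|.$$
By Poincaré's inequality $\|v_h\|\le C\tau_h$, so $\eta_0$ vanishes outside $\overline\Omega$. As $\Omega$ is Lipschitz, $\eta_0\in H_0^1(\Omega)$. Therefore
$$\int\big(\tfrac14|\nabla\eta_0|^2+U|\eta_0|^2\big)\ge0,\quad\text{with equality only if }\eta_0=0. \tag{28}$$

Suppose that $\mathcal N_h(v_h)/h\to\infty$ along a sequence, and take $\tau_h^2=\mathcal N_h(v_h)$. Divide (26) by $\tau_h^2$ and use Lemma 10. This gives $1+\int U|\eta_0|^2\le0$. On the other hand, $\frac14\|\nabla\eta_0\|^2\le1$. By (28), $\eta_0=0$, which is a contradiction. Hence $\mathcal N_h(v_h)=O(h)$.

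Now take $\tau_h^2=h$, along a sequence realizing the lower limit. By Lemma 10, the boundary term in (26) is $o(h)$. Use Lemma 8 on $\{|\delta|<r\}$, and $e_h[v_h]\ge\frac14|\nabla\eta_h|^2$ on $\{\delta>r\}$. We obtain
$$\liminf h^{-1}\mathcal L_h(u_h)\ge\mathcal B(\psi)+\frac14\int_{\delta>r}|\nabla\eta_0|^2+\int U|\eta_0|^2.$$
Let $r\to0$ and apply (28). ∎

**Proof of (b).** Take $\psi=\psi_c$. If $u_h\Rightarrow\psi$, Lemma 4 gives
$$\mathcal Q_h(u_h)-D_c\|u_h\|^2=\mathcal L_h(u_h)+o(h).$$
Since $\epsilon$ in (27) is arbitrary, $\lambda_h\le D_c+h\mathcal B(\psi)+o(h)$.

Conversely, take normalized $u_h$ with $\mathcal Q_h(u_h)\le\lambda_h+h^2$. Choose their phases so that
$$c_h:=\langle\psi,\Psi_h\rangle/\|\psi\|^2\ge0.$$
By Lemma 5(c) and simplicity, $u_h\Rightarrow\psi$ and $c_h\to1$. Lemma 11, applied to $u_h/c_h$, gives $\lambda_h\ge D_c+h\mathcal B(\psi)+o(h)$. Now (14) proves (b).

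**Proof of (a).** If $D\le D_c$, then (b) gives $\mu<\mu_c(h)$ for small $h$, so $E_\mu^{BCS}=0$.

Let $D>D_c$ and $\psi=\psi_D$. The GP equation gives $E_D^{GP}=-g\|\psi\|_4^4$. If $u_h\Rightarrow\psi$, then Lemma 4 and completing the square give
$$\mathcal F_h(u_h)=E_D^{GP}+\mathcal L_h(u_h)+g\big\||\Psi_h|^2-\psi^2\big\|^2+o(h). \tag{29}$$
For the trial functions of Lemma 9,
$$\big\||\Psi_h|^2-\psi^2\big\|^2\le C\|\eta_h\|_3^2\le C\|\eta_h\|\,\|\eta_h\|_6=O(h^2).$$
The extra term in the upper bound of Lemma 3 is $o(h)$, by Lemma 4. So (27) gives the upper bound in (a).

Now let $\Gamma_h$ be any states as in (c), with pairing kernels $\alpha[u_h]$. Multiply $u_h$ by a phase so that $c_h\ge0$. The upper bound and Lemma 3 give $\mathcal F_h(u_h)\le E_D^{GP}+Ch$. By Lemma 5(b) and uniqueness, $u_h\Rightarrow\psi$ and $c_h\to1$. By (29), Lemma 11 applies to $u_h/c_h$. It gives
$$\mathcal L_h(u_h)\ge h\mathcal B(\psi)+o(h),\qquad \mathcal N_h(u_h-c_h\psi\alpha_*)=O(h). \tag{30}$$
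Choose $\Gamma_h$ within $o(h^{5-d})$ of the infimum. Then (29), (30) and Lemma 3 give the lower bound in (a).

**Proof of (c).** By (29) and (30), $\||\Psi_h|^2-\psi^2\|=O(h^{1/2})$. By (30) and (6),
$$\|\Psi_h-c_h\psi\|_{H^1}=O(h^{1/2}),\qquad \mathcal N_h(\xi_h)=O(h).$$
Hence $c_h=1+O(h^{1/2})$, and so $\|\Psi_h-\psi\|_{H^1}=O(h^{1/2})$. Finally, by (6), the remainder $\rho=\alpha[\xi_h]$ satisfies
$$\|\rho\|^2+h^2\|\nabla\rho\|^2\le Ch^{4-d}\,\mathcal N_h(\xi_h)=O(h^{5-d}).\qquad∎$$
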